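\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathrm Y}
\newcommand{\X}{\mathrm X}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Dimensions and characters of the irreducible representations\\ of the orthosymplectic Yangians of type $B$}
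\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-dimensional irreducible representations of the orthosymplectic Yangians were classified by Molev, Molev--Ragoucy and Huang--Lu. For $\osp_{2n+1|2m}$ we strengthen the classification to an exact identity. The square of the dimension of any irreducible highest weight module equals the dimension of the irreducible module with the same highest weight over the Yangian of $\gl_{2n|2m+1}$. The same holds for $q$-characters, after folding. For $\osp_{1|2m}$ we identify the whole category of finite-dimensional modules with a category of $\Y(\sll_{2m+1})$-modules, and we give a closed formula for the dimension and the $q$-character of every finite-dimensional irreducible module.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

Molev \cite{M1} proved that the irreducible module over the extended Yangian $\X(\osp_{1|2})$ with highest weight $(\la_1(u),\la_2(u),\la_3(u))$ is finite-dimensional if and only if
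\[
\la_2(u)/\la_1(u)=P(u+1)/P(u)
\]
for a monic polynomial $P$. He then treated $\osp_{1|2m}$ \cite{M2} and $\osp_{2|2m}$ \cite{M3}. In the remaining cases, necessary conditions were found by Molev and Ragoucy \cite{MR1}, who also settled $\osp_{3|2m}$, and by Molev \cite{M4}. Huang and Lu \cite{HL} recently proved that these conditions are sufficient, completing the classification.

These theorems determine whether the dimension is finite, but not its value. For $\osp_{1|2}$, the paper \cite{M1} describes the ``elementary'' modules and gives a sufficient condition for their tensor products to be irreducible. It also shows that not all irreducible modules arise in this way. To our knowledge, the dimension of a general irreducible module was not known even for $\osp_{1|2}$.

\subsection{The main theorem}

Fix $m,n\ge0$ with $r=m+n\ge1$, and put $N=2r+1$. Fix signs $s_1,\dots,s_r$, of which exactly $m$ equal $+1$. Put $s_{r+1}=+1$ and $s_{N+1-i}=s_i$. Call an index $i$ \emph{odd} ($\bar\imath=1$) if $s_i=+1$, and \emph{even} ($\bar\imath=0$) otherwise. We compare two algebras, each generated by the coefficients of an $N\times N$ matrix $T(u)=[t_{ij}(u)]$.
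\begin{itemize}
\item $\Y_A=\Y(\gl_{2n|2m+1})$ has these parities and the relations
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{\bar\imath\bar\jmath+\bar\imath\bar k+\bar\jmath\bar k}\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr).
\]
\item $\X_B=\X(\osp_{2n+1|2m})$ is the extended Yangian, in the conventions of \cite{M1,MR1,HL}. It has the same parities, except that the middle index $r+1$ is even.
\end{itemize}

For $1\le i\le 2r$ put $i^*=N-i$, and define $\rho_i$ by $\rho_r=0$ and $\rho_i-\rho_{i-1}=s_i/2$. For a tuple $\la=(\la_1(u),\dots,\la_N(u))$ of series in $1+u^{-1}\C[[u^{-1}]]$ put
\[
\psi_i(u)=\la_{i+1}(u+\rho_i)/\la_i(u+\rho_i),\qquad 1\le i\le 2r.
\]
A highest vector of weight $\la$ is killed by all $t_{ij}(u)$ with $i<j$ and has eigenvalue $\la_i(u)$ under $t_{ii}(u)$. The irreducible highest weight $\Y_A$-module $L_A(\la)$ exists for every $\la$. The irreducible highest weight $\X_B$-module $L_B(\la)$ exists exactly when $\la$ is \emph{consistent} (see \cite{M2,MR1} and \cite[\S3.1]{HL}), meaning that for $1\le i\le r$
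\[
\la_i(u)\,\la_{N+1-i}(u+\tau_i)=\la_{i+1}(u)\,\la_{N-i}(u+\tau_i),\qquad \tau_i=\tfrac12+s_{i+1}+\dots+s_r .
\]
Since $\tau_i=\rho_{i^*}-\rho_i$, consistency says precisely that
\begin{equation}\label{cons}
\psi_{i^*}(u)=\psi_i(u)\quad\text{for all }i.
\end{equation}

For either algebra, let $h_i(u)$ be the diagonal entries in the Gauss decomposition of $T(u)$, and put
\[
k_i(u)=h_i(u+\rho_i)^{-1}h_{i+1}(u+\rho_i),\qquad i\in I.
\]
Here $I=\{1,\dots,r\}$ for $\X_B$ and $I=\{1,\dots,2r\}$ for $\Y_A$. The \emph{$q$-character} of a module $V$ is $\chi(V)=\sum_\phi\dim V_\phi\,[\phi]$, where $V_\phi$ is the joint generalized eigenspace of the $k_i(u)$ with eigenvalue $\phi=(\phi_i(u))_{i\in I}$. The symbols $[\phi]$ multiply componentwise. Define the \emph{folding map} by
\[
\pi[\phi_1,\dots,\phi_{2r}]=[\phi_1\phi_{1^*},\dots,\phi_r\phi_{r^*}].
\]

\begin{mthm}\label{A}
For all $m,n$ and every consistent $\la$,
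\[
\bigl(\dim L_B(\la)\bigr)^2=\dim L_A(\la)\qquad\text{in }\Z_{>0}\cup\{\infty\}.
\]
If all $\psi_i(u)$ are rational, which is always so when the dimensions are finite, then
\[
\chi\bigl(L_B(\la)\bigr)^2=\pi\,\chi\bigl(L_A(\la)\bigr),
\]
and this identity determines $\chi(L_B(\la))$.
\end{mthm}

The proof uses none of the orthosymplectic classification theorems. Finite-dimensionality of $L_A(\la)$ is decided by Zhang's theorem \cite{Zh} and odd reflections \cite{M6,Lu}. So the finiteness part of Theorem~\ref{A} is already a classification for every $\osp_{2n+1|2m}$. For $n=0$, the substitution $u\mapsto-u$ identifies $\Y_A$ with $\Y(\gl_N)$. Drinfeld's theorem \cite{D} then shows that $\dim L_B(\la)<\infty$ if and only if
\begin{equation}\label{drin}
\psi_i(u)=P_i(u+1)/P_i(u),\qquad 1\le i\le m,
\end{equation}
for monic polynomials $P_i$. This recovers the main theorems of \cite{M1,M2}.

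\subsection{Further results for $\osp_{1|2m}$}

Fix $\Lambda\subset\C$ with $\Lambda+\Z=\Lambda$ and $\C=\Lambda\sqcup(\Lambda+\frac12)$. An example is $\{a:\operatorname{Re}a\in[0,\frac12)+\Z\}$.

In this subsection $n=0$, so $N=2m+1$. Write $L(P)$ for the irreducible $\Y(\osp_{1|2m})$-module given by \eqref{drin}. Write $\wt L(Q)$ for the irreducible $\Y(\sll_N)$-module with $\psi_l(u)=Q_l(u+1)/Q_l(u)$ for $1\le l\le 2m$. Let $\mathcal C_\Lambda$ be the category of finite-dimensional $\Y(\sll_N)$-modules such that, for each composition factor $\wt L(Q)$, the roots of every $Q_l$ lie in $\Lambda+l/2$. As $N$ is odd, each $P$ determines a unique tuple $Q$ of this kind with $P_i=Q_iQ_{i^*}$. We call it the \emph{lift} of $P$.

\begin{mthm}\label{B}
There is an isomorphism $\Phi$ from the category of all finite-dimensional $\Y(\osp_{1|2m})$-modules onto $\mathcal C_\Lambda$ which preserves the underlying vector spaces. It sends $L(P)$ to $\wt L(Q)$, where $Q$ is the lift of $P$. It satisfies $\chi(V)=\pi\chi(\Phi V)$ and induces an isomorphism of Grothendieck rings.
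\end{mthm}

To state the character formula, take each root $c$ of each $P_i$, with multiplicity. Let $l$ be the unique element of $\{i,N-i\}$ with $c-l/2\in\Lambda$, and form the \emph{segment} $(c-l/2,\,c+l/2)$. Group the segments into \emph{classes} according to their left ends modulo $\Z$. In a class of $k$ segments, list the left ends as $a_1\le\dots\le a_k$ and the right ends as $b_1\ge\dots\ge b_k$; all these numbers differ by integers. Let $w\in\mathfrak S_k$ be the shortest permutation such that the segments of the class are the $(a_j,b_{w(j)})$.

For $1\le i\le m$, let $y_{i,c}=y_{N-i,c}$ be the symbol $[\phi]$ with $\phi_i=(u-c+1)/(u-c)$ and all other components $1$. Put $y_{0,c}=y_{N,c}=1$. For $l=b-a\in\Z$, set $Z(a,b)=0$ if $l<0$, and otherwise
\[
Z(a,b)=\sum_{1\le j_1<\dots<j_l\le N}\ \prod_{p=1}^l y_{j_p,\;b-p+j_p/2}\;\,y_{j_p-1,\;b-p+(j_p+1)/2}^{-1}.
\]

\begin{mthm}\label{C}
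Let $\mathsf P_{v,w}$ denote the Kazhdan--Lusztig polynomials of the symmetric groups. For every finite-dimensional irreducible $\Y(\osp_{1|2m})$-module,
\begin{align*}
\chi(L(P))&=\prod_{\rm classes}\ \sum_{v\le w}\sgn(vw)\,\mathsf P_{v,w}(1)\prod_{j=1}^k Z(a_j,b_{v(j)}),\\
\dim L(P)&=\prod_{\rm classes}\ \sum_{v\le w}\sgn(vw)\,\mathsf P_{v,w}(1)\prod_{j=1}^k\binom{2m+1}{b_{v(j)}-a_j}.
\end{align*}
\end{mthm}

For example, let $m=1$ and $\Z\subset\Lambda$. The polynomial $(u-1)(u-\frac52)$ has segments $(0,2),(2,3)$, so the dimension is $3\cdot3-1=8$. This agrees with the example in \cite[\S4.4]{M1}. The polynomial $(u-1)(u-\frac52)(u-4)$ gives $27-3-3=21$.

Finally, let $L(\al,\be)$ be the elementary module of \cite{M1}, for which $m=1$ and $\psi_1=(u+\be)/(u+\al)$. For finite-dimensional factors, the sufficient condition of \cite[\S4.4]{M1} is also necessary, up to reordering.

\begin{mcor}\label{Dc}
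Let $n_i=\be_i-\al_i\in\Z_{\ge0}$. The module $L(\al_1,\be_1)\otimes\dots\otimes L(\al_k,\be_k)$ is irreducible if and only if
\[
2(\be_i-\al_j+1)\notin\{1,2,\dots,2\min(n_i,n_j)\}\qquad\text{for all }i\ne j.
\]
\end{mcor}

\subsection{Method, related work and scope}

We split the Drinfeld currents according to their poles. After a change of generators, the relations involve only a quiver with vertex set $I\times\C$ (Theorem~\ref{loc}). The quiver of $\Y_A$ is a disjoint union of two copies of the quiver of $\X_B$.

The idea of splitting currents by poles and correcting them by Cartan currents comes from Gautam and Toledano Laredo \cite{GTL}. A folding from $\gl_{2n|2m+1}$ to $\osp_{2n+1|2m}$ was proposed by Tsuboi \cite{Ts} at the level of the Bethe ansatz and its functional relations. For twisted quantum affine algebras, Hernandez's analogous folding conjecture is treated by Fujita--Qin \cite{FQ} and Negu\c t--Wang \cite{NW}.

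For $n\ge1$, Theorem~\ref{A} reduces the character problem to general linear super Yangians (compare \cite{CW}); we do not write a closed formula in that case. We do not treat $\osp_{2n|2m}$, and we do not claim that $\Phi$ is a monoidal functor.

\section{The relations that we use}

\subsection{Gaussian generators}

Consider either $\X_B$ or $\Y_A$, with Gauss decomposition $T(u)=\mathbf F(u)\mathbf H(u)\mathbf E(u)$. For $j\in I$, let $e_j(u)$ be the $(j,j+1)$ entry of $\mathbf E(u)$ and $f_j(u)$ the $(j+1,j)$ entry of $\mathbf F(u)$. Let $|j|$ be their parity. For a series $x(u)$ write $\partial x(u,v)=(x(u)-x(v))/(u-v)$. Brackets are supercommutators.

We quote three facts from the known Drinfeld presentations. See \cite{Pe,Tsy} for $\Y_A$ and \cite{JLM,M5,MR2,FT} for $\X_B$.

\medskip\noindent
\textbf{(Y1)} The coefficients of the $h_i(u)$ commute, and $[e_i(u),f_j(v)]=\pm\delta_{ij}\,\partial(h_i^{-1}h_{i+1})(u,v)$. For $j\in I$ and $1\le i\le|I|+1$,
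\begin{align*}
[h_i(u),e_j(v)]&=s_i(\delta_{ij}-\delta_{i,j+1})\,h_i(u)\,\partial e_j(u,v),\\
[h_i(u),f_j(v)]&=-s_i(\delta_{ij}-\delta_{i,j+1})\,\partial f_j(u,v)\,h_i(u).
\end{align*}
There is one exception, namely $(i,j)=(r+1,r)$ in $\X_B$, where
\begin{align*}
[h_{r+1}(u),e_r(v)]&=h_{r+1}(u)\bigl(\partial e_r(u,v)-\partial e_r(u-\tfrac12,v)\bigr),\\
[h_{r+1}(u),f_r(v)]&=-\bigl(\partial f_r(u,v)-\partial f_r(u-\tfrac12,v)\bigr)h_{r+1}(u).
\end{align*}
(For $s_r=-1$ the first exceptional relation is usually written with right side $\frac12h_{r+1}(u)\partial e_r(u,v)-\frac12\partial e_r(u-1,v)h_{r+1}(u)$, and the second similarly. Both forms are equivalent to the conjugation formula with the factor \eqref{exc} below.)

\medskip\noindent
\textbf{(Y2)} The coefficients of $e_i,f_i,k_i$, $i\in I$, generate the Yangian $\Y=\Y(\osp_{2n+1|2m})$, respectively $\Y=\Y(\sll_{2n|2m+1})$. The whole algebra is the tensor product of $\Y$ and its center.

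\medskip\noindent
\textbf{(Y3)} Let $\Y^+$ and $\Y^-$ be generated by the coefficients of the $e_i$ and of the $f_i$, respectively. Let $S$ be the polynomial algebra on the coefficients of the $k_i(u)-1$. Then multiplication $\Y^-\otimes S\otimes\Y^+\to\Y$ is bijective. This is the Poincar\'e--Birkhoff--Witt theorem in Gaussian generators. We use it only in Section~\ref{sec5}, for $n=0$.

\medskip
For a series $x(u)$ and $p\in\C[z]$, let $x[p]$ be the coefficient of $u^{-1}$ in $p(u)x(u)$. Then $\partial x(u,v)=-x[(u-z)^{-1}(v-z)^{-1}]$, with the fractions expanded in $u^{-1}$ and $v^{-1}$. Put
\[
\zeta_b(w)=\frac{w+b/2}{w-b/2},\qquad w=u-z .
\]
By (Y1), conjugation by $h_i(u)$ multiplies the argument of $e_j[\,\cdot\,]$ by $w/(w+s_i(\delta_{ij}-\delta_{i,j+1}))$. It multiplies the argument of $f_j[\,\cdot\,]$ by the inverse factor. In the exceptional case the factor is
\begin{equation}\label{exc}
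\Bigl(1+\frac1w-\frac1{w-1/2}\Bigr)^{-1}=\frac{w}{w-1}\,\zeta_{-1}(w),
\end{equation}
which is the factor for $\Y_A$ multiplied by $\zeta_{-1}(w)$.

From now on replace $e_j(u)$ by $e_j(u+\rho_j)$ and $f_j(u)$ by $\pm f_j(u+\rho_j)$. With suitable signs we obtain
\begin{gather}
[k_i(u),k_j(v)]=0,\qquad [e_i[p],f_j[p']]=\delta_{ij}\,k_i[pp'],\label{R1}\\
k_i(u)\,e_j[p]\,k_i(u)^{-1}=e_j[g_{ij}(u-z)p],\qquad
k_i(u)\,f_j[p]\,k_i(u)^{-1}=f_j[g_{ij}(u-z)^{-1}p].\label{R2}
\end{gather}
When the two algebras must be distinguished, we put a tilde on objects attached to $\Y_A$. For $\Y_A$ the functions in \eqref{R2} are
\begin{equation}\label{gA}
\wt g_{ii}=\zeta_{s_i+s_{i+1}},\qquad \wt g_{i,i+1}=\wt g_{i+1,i}=\zeta_{-s_{i+1}},\qquad \wt g_{ij}=1\ \text{ if }|i-j|>1 .
\end{equation}
They satisfy $\wt g_{i^*j^*}=\wt g_{ij}$. For $\X_B$ they are the same, except that $g_{rr}=\zeta_{s_r+1}\zeta_{-1}$. Hence
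\begin{equation}\label{gB}
g_{ij}=\wt g_{ij}\;\wt g_{ij^*},\qquad 1\le i,j\le r .
\end{equation}

Write $g_{ij}(w)=1+B_{ij}w^{-1}+\cdots$. For both algebras,
\begin{equation}\label{ax}
g_{ij}(w)\,g_{ji}(-w)=1,\qquad (-1)^{|i|}g_{ii}(0)=-1,\qquad \det(B_{ij})\ne0 .
\end{equation}
The first identity is clear. The second holds for $\Y_A$ because $\zeta_{\pm2}(0)=-1$ and $\zeta_0=1$. Passing to $\X_B$ changes both the parity $|r|$ and the sign of $g_{rr}(0)$, so it holds there too. For the third, take the form $(\epsilon_i,\epsilon_j)=s_i\delta_{ij}$. For $\X_B$, the matrix $B$ is the Gram matrix of the basis $\epsilon_1-\epsilon_2,\dots,\epsilon_{r-1}-\epsilon_r,\epsilon_r$ of $\C^r$. For $\Y_A$, it is the Gram matrix of the vectors $\epsilon_i-\epsilon_{i+1}$ in $\C^N$, which is nonsingular because the odd integer $s_1+\dots+s_N$ is not zero.

\subsection{Rational modules}

Let $\A$ be the associative algebra generated by the coefficients of series $e_i(u)$, $f_i(u)$, $k_i(u)-1$ in $u^{-1}$ without constant term, subject \emph{only} to \eqref{R1} and \eqref{R2}. It maps onto $\Y$. It is spanned by the products of a monomial in the $f$'s, a monomial in the $k$'s and a monomial in the $e$'s, in this order. Modules are not assumed to be $\Z_2$-graded.

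A \emph{highest weight} $\A$-module of weight $\psi=(\psi_i)_{i\in I}$ is generated by a vector $\xi\neq0$ with $e_i(u)\xi=0$ and $k_i(u)\xi=\psi_i(u)\xi$. It is spanned by monomials in the $f$'s applied to $\xi$. We have $[k_i[1],f_j[p]]=-B_{ij}f_j[p]$, and $B$ is invertible. So the weight spaces of the $k_i[1]$ correspond to the multidegrees of these monomials. We call the total degree the \emph{depth}. The depth zero part is $\C\xi$, so there is at most one irreducible highest weight module of each weight. By (Y2), $L_B(\la)$ and $L_A(\la)$ are the irreducible highest weight modules over $\A$ and $\wt\A$ with weights $(\psi_1,\dots,\psi_r)$ and $(\psi_1,\dots,\psi_{2r})$.

Call an $\A$-module $V$ \emph{rational} if $V=\bigoplus_\phi V_\phi$ with $\dim V_\phi<\infty$, and for each $\phi$ the operators $e_i[p],f_i[p],k_i[p]$ vanish on $V_\phi$ for all $p$ in some nonzero ideal of $\C[z]$. The last condition says that $e_i(u),f_i(u),k_i(u)$ restrict to rational functions on $V_\phi$. Submodules of rational modules are rational. The next lemma is standard for ordinary Yangians; compare \cite{GTL}.

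\begin{lem}\label{rat}
Finite-dimensional $\A$-modules are rational. An irreducible highest weight module with all $\psi_i$ rational has finite-dimensional weight spaces and is rational.
\end{lem}

\begin{proof}
As the $k_i(u)$ commute, \eqref{R2} is equivalent to
\begin{equation}\label{log}
[\log k_i(u),e_j[p]]=e_j[p\log g_{ij}(u-z)],\qquad [\log k_i(u),f_j[p]]=-f_j[p\log g_{ij}(u-z)].
\end{equation}
Here $\log g_{ij}(u-z)=B_{ij}u^{-1}+(B_{ij}z+\text{const})u^{-2}+\cdots$. Since $B$ is invertible, some linear combination $D$ of the first two coefficients of the series $\log k_i(u)$ satisfies
\[
[D,e_j[p]]=e_j[zp],\qquad [D,f_j[p]]=-f_j[zp]\qquad\text{for all }j .
\]
So on any generalized weight space $W$, the kernels of $p\mapsto e_j[p]|_W$ and $p\mapsto f_j[p]|_W$ are ideals. They are nonzero when $W$ and the target weight space are finite-dimensional. Also $k_j[p]=[e_j[p],f_j[1]]$. Hence any module that is a sum of finite-dimensional generalized weight spaces is rational.

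Now let $L$ be irreducible with rational highest weight, and let $L_d$ be its part of depth $d$. We show by induction that $\dim L_d<\infty$ and that all $k_i(u)$ are rational on $L_d$. This is true for $d=0$. Suppose it is true up to $d$. Choose a nonzero ideal $\mathfrak a$ such that $f_j[p]L_{d-1}=0$ and $k_j[p]L_d=0$ for all $j$ and all $p\in\mathfrak a$. For $p\in\mathfrak a$ and $v\in L_d$,
\[
e_i[p']f_j[p]v=\pm f_j[p]e_i[p']v+\delta_{ij}k_j[pp']v=0 .
\]
Thus $f_j[p]v$ generates a submodule lying in positive depth, so $f_j[p]v=0$. Therefore $\dim L_{d+1}<\infty$. The formula $k_i(u)f_j[p]v=f_j[g_{ij}(u-z)^{-1}p]\,k_i(u)v$, with the argument of $f_j$ taken in $\C[z]/\mathfrak a$, shows that $k_i(u)$ is rational on $L_{d+1}$.
\end{proof}

\section{Rational modules depend only on a quiver}

This section uses only \eqref{R1}, \eqref{R2} and \eqref{ax}.

\subsection{Frames and local modules}

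A \emph{quiver} is a set $\Omega$ with integers $d_{xy}=-d_{yx}$, for $x,y\in\Omega$, such that each $\al_y=(d_{xy})_{x\in\Omega}$ lies in the group $\Z^{(\Omega)}$ of finitely supported functions.

A \emph{frame} on $\Omega$ is a graded vector space $V=\bigoplus_{\nu\in\Z^{(\Omega)}}V_\nu$ with $\dim V_\nu<\infty$, together with linear maps $\Theta_x,E_x,F_x\colon\C[[t]]\to\End V$ for $x\in\Omega$, satisfying the following conditions.
\begin{itemize}
\item[(F1)] For each $\nu$ there are a finite set $\Sigma\subset\Omega$ and an integer $l$ such that $\Theta_x[p]$, $E_x[p]$, $F_x[p]$ vanish on $V_\nu$ whenever $x\notin\Sigma$ or $p\in t^l\C[[t]]$.
\item[(F2)] All $\Theta_x[p]$ commute. On $V_\nu$, the operator $\Theta_x[1]$ is the scalar $\nu_x$, and $\Theta_x[p]$ is nilpotent if $p(0)=0$.
\item[(F3)] $[\Theta_x[p],E_y[p']]=d_{xy}E_y[pp']$ and $[\Theta_x[p],F_y[p']]=-d_{xy}F_y[pp']$.
\end{itemize}
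Thus $\Theta_y,E_y,F_y$ have degrees $0,\al_y,-\al_y$. Write $\Theta_{x,l}=\Theta_x[t^l]$, and define a Laurent polynomial with coefficients in $\End V_\nu$ by
\[
H_x(t)=t^{\nu_x}\exp\Bigl(-\sum_{l\ge1}\Theta_{x,l}\,\frac{t^{-l}}{l}\Bigr).
\]
Its logarithmic derivative is $\sum_{l\ge0}\Theta_{x,l}\,t^{-l-1}$.

A \emph{sign function} is a family $q_{xy}\in\{\pm1\}$ with $q_{xx}=-1$ and $q_{xy}q_{yx}=(-1)^{d_{xy}}$. One can be constructed from any total order on $\Omega$. A \emph{local module} is a frame in which
\begin{equation}\label{L}
E_x[p]F_y[p']-q_{xy}F_y[p']E_x[p]=\delta_{xy}\Res_{t=0}\,p(t)p'(t)H_x(t).
\end{equation}
Morphisms are linear maps commuting with all the operators. An invariant subspace is graded, so it is again a local module. A \emph{highest vector} is a vector $\xi\in V_\nu$ killed by all $E_x[p]$ and by all $\Theta_{x,l}$ with $l\ge1$.

The \emph{quiver of $\A$} is $\Omega=I\times\C$, with
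\[
d_{(i,a),(j,b)}=\ord_{w=a-b}\,g_{ij}(w).
\]
This is antisymmetric by \eqref{ax}. Call $\nu\in\Z^{(\Omega)}$ \emph{balanced} if $\sum_a\nu_{i,a}=0$ for every $i$. We identify a balanced $\nu$ with the tuple of rational functions $\phi_i(u)=\prod_a(u-a)^{\nu_{i,a}}$. Each $\al_{j,b}$ is balanced, and corresponds to $(g_{ij}(u-b))_{i\in I}$. A frame is \emph{balanced} if $V_\nu\neq0$ only for balanced $\nu$.

\begin{thm}\label{loc}
For any sign function on the quiver of $\A$, the category of rational $\A$-modules is isomorphic to the category of balanced local modules. The isomorphism preserves the underlying vector spaces, linear maps and highest vectors, and it identifies $V_\phi$ with the corresponding $V_\nu$.
\end{thm}

We prove this in three steps. For $x=(i,a)$ and $y=(j,b)$ put $\ve_{xy}=(-1)^{|i||j|}$.

\subsection{Step 1: separating the poles}

We claim that rational $\A$-modules are the same as balanced frames in which, for $x=(i,a)$,
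\begin{equation}\label{S1}
E_x[p]F_y[p']-\ve_{xy}F_y[p']E_x[p]=\delta_{xy}\Res_{t=0}\,p(t)p'(t)\prod_{a'\in\C}H_{i,a'}(a-a'+t).
\end{equation}

Put $\theta_i(u)=\frac{d}{du}\log k_i(u)$. Differentiating \eqref{log} loses no information, so \eqref{R2} is equivalent to
\begin{equation}\label{add}
[\theta_i[p],e_j[p']]=\sum_{c\in\C}(\ord_c g_{ij})\;e_j[p(z+c)p'(z)],
\end{equation}
together with the same relation for $f_j$ with the opposite sign.

Let $V$ be rational. On $V_\phi$ the coefficients of the $k_i(u)$ generate a finite-dimensional commutative local algebra. So $\phi_i$ is rational, and $k_i(u)=\phi_i(u)\exp U_i(u)$, where $U_i$ is a rational function with values in the radical of that algebra. In particular $\theta_i=\phi_i'/\phi_i+U_i'$ is rational on $V_\phi$.

Let $x=(i,a)$ and $p\in\C[[t]]$. Choose a polynomial $\hat p$ such that $\hat p(a+t)$ agrees with $p(t)$ to high order, and $\hat p$ vanishes to high order at all other poles of $e_i(u)$, $f_i(u)$, $k_i(u)$, $\theta_i(u)$ on $V_\phi$. On $V_\phi$ define
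\[
E_x[p]=e_i[\hat p],\qquad F_x[p]=f_i[\hat p],\qquad \Theta_x[p]=\theta_i[\hat p].
\]
By the residue theorem, $E_x[p]=\Res_{t=0}p(t)e_i(a+t)$, and similarly for $F_x$ and $\Theta_x$. So these operators do not depend on $\hat p$, and (F1) holds. Condition (F2), with $\nu_{i,a}=\ord_a\phi_i$, holds because $\phi_i'/\phi_i$ has only simple poles, while $U_i'$ has nilpotent coefficients and no residues. Moreover,
\begin{equation}\label{back}
k_i(u)=\prod_aH_{i,a}(u-a),\qquad e_i[p]=\sum_aE_{i,a}[p(a+t)],\qquad f_i[p]=\sum_aF_{i,a}[p(a+t)].
\end{equation}
The first identity holds because both sides have the same logarithmic derivative and equal $1$ at infinity.

Applied to $V_\phi$, the relations \eqref{R1} and \eqref{add} involve only finitely many eigenspaces. Substitute polynomials $\hat p,\hat p'$ concentrated at $a$ and $b$ as above, and vanishing to high order on a sufficiently large finite set of other points. In \eqref{add} only the term $c=a-b$ survives, which gives (F3). The second relation in \eqref{R1} gives \eqref{S1}.

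Conversely, given a balanced frame satisfying \eqref{S1}, define $k_i,e_i,f_i$ by \eqref{back}. Balancedness gives $k_i(\infty)=1$, and $\theta_i[p]=\sum_a\Theta_{i,a}[p(a+t)]$. Summing (F3) and \eqref{S1} over $a$ and $b$ gives \eqref{add} and \eqref{R1}. The resulting module is rational, with generalized eigenspaces $V_\nu$. The two constructions are mutually inverse, and they respect morphisms and highest vectors.

\subsection{Step 2: removing the regular factors}

For $x=(i,a)$, define a homomorphism $\ga_x\colon\Z^{(\Omega)}\to\C^\times$ and a power series in a new variable $s$ by
\[
\ga_x(\nu)=\prod_{a'\ne a}(a-a')^{\nu_{i,a'}},\qquad
M_x(s)=\sum_{a'\ne a}\Theta_{i,a'}\Bigl[\log\Bigl(1+\frac{s-t}{a-a'}\Bigr)\Bigr].
\]
Here $\Theta$ is applied to each coefficient of $s$, viewed as a series in $t$. On $V_\nu$ the sum is finite, the coefficients of $M_x(s)$ commute, and $M_x(0)$ is nilpotent. So $\exp(\kappa M_x(s))$ is defined for every $\kappa\in\C$.

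For $c\ne0$ we have $1+\frac{s-t}{c}=(1+\frac sc)(1-\frac{t}{c+s})$. Together with the definition of $H$, this gives
\[
\prod_{a'\ne a}H_{i,a'}(a-a'+s)=\ga_x(\nu)\exp M_x(s)\qquad\text{on }V_\nu.
\]
Thus \eqref{S1} is the case $\tau=1$ of the following relation on $V_\nu$:
\begin{equation}\label{S2}
E_x[p]F_y[p']-\ve_{xy}F_y[p']E_x[p]=\delta_{xy}\,\ga_x(\nu)\Res_{t=0}\,p(t)p'(t)H_x(t)\exp(\tau M_x(t)).
\end{equation}

For $y=(j,b)$ put
\[
\mu_{xy}(w)=\sum_{a'\ne a}d_{(i,a'),y}\,\log\Bigl(1+\frac{w}{a-a'}\Bigr)\in w\,\C[[w]].
\]
Factoring $g_{ij}$ into linear factors gives
\[
g_{ij}(a-b+w)=\ga_x(\al_y)\,w^{d_{xy}}\exp\mu_{xy}(w).
\]
The first two identities in \eqref{ax} therefore imply
\begin{equation}\label{sym}
\mu_{yx}(-w)=-\mu_{xy}(w),\qquad \ga_x(\al_y)\ga_y(\al_x)=(-1)^{d_{xy}},\qquad \ve_{xx}\,\ga_x(\al_x)=-1 .
\end{equation}

Fix $\kappa\in\C$ and write $K_x(s)=\exp(\kappa M_x(s))=\sum_lK_{x,l}s^l$. Keep the grading and the $\Theta_x$, and replace $E_x,F_x$ by
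\[
E^\kappa_x[p]=\sum_{l\ge0}E_x[t^lp]\,K_{x,l},\qquad F^\kappa_x[p]=\sum_{l\ge0}F_x[t^lp]\,K_{x,l}.
\]
By (F1) the sums are finite on each $V_\nu$. Since the $K_{x,l}$ commute with all $\Theta_y[p]$, we obtain a frame. The same operation with $-\kappa$ is the inverse operation.

We claim that this operation turns \eqref{S2} for $\tau$ into \eqref{S2} for $\tau+2\kappa$. Write the argument of $E_x$ in the variable $s$ and that of $F_y$ in the variable $t$. By (F3),
\[
[M_x(s),F_y[p']]=-F_y[\mu_{xy}(s-t)p'],\qquad [M_y(t),E_x[p]]=E_x[\mu_{yx}(t-s)p].
\]
Exponentiating, and using the first identity in \eqref{sym}, we find the same factor in both cases:
\[
K_x(s)F_y[p']=F_y\bigl[e^{-\kappa\mu_{xy}(s-t)}p'\bigr]K_x(s),\qquad
K_y(t)E_x[p]=E_x\bigl[e^{-\kappa\mu_{xy}(s-t)}p\bigr]K_y(t).
\]
Put
\[
G(s,t)=p(s)p'(t)\,e^{-\kappa\mu_{xy}(s-t)}K_x(s)K_y(t)=\sum_{k,l}G_{kl}s^kt^l .
\]
Then on $V_\nu$ we have finite sums
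\[
E_x^\kappa[p]F_y^\kappa[p']=\sum_{k,l}E_x[s^k]F_y[t^l]\,G_{kl},\qquad
F_y^\kappa[p']E_x^\kappa[p]=\sum_{k,l}F_y[t^l]E_x[s^k]\,G_{kl}.
\]
Applying \eqref{S2} term by term gives
\[
E_x^\kappa[p]F_y^\kappa[p']-\ve_{xy}F_y^\kappa[p']E_x^\kappa[p]=\delta_{xy}\,\ga_x(\nu)\Res_{t=0}H_x(t)\exp(\tau M_x(t))\,G(t,t).
\]
For $x=y$ we have $G(t,t)=p(t)p'(t)\exp(2\kappa M_x(t))$, which proves the claim.

Taking $\kappa=-\frac12$, with inverse $\kappa=\frac12$, we identify the frames satisfying \eqref{S1} with the frames satisfying \eqref{S2} for $\tau=0$.

\subsection{Step 3: removing the constants}

First, the $\al_y$ are linearly independent. Suppose $\sum n_{j,b}\al_{j,b}=0$ is a nontrivial relation. Then $\sum_{j,b}n_{j,b}\log g_{ij}(u-b)=0$ for all $i$. By the Vandermonde determinant, there is a least $l\ge0$ for which the numbers $\sigma_j=\sum_bn_{j,b}\,b^l$ are not all zero. The coefficient of $u^{-l-1}$ then gives $\sum_jB_{ij}\sigma_j=0$ for all $i$, contradicting \eqref{ax}.

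Put $\omega_{xy}=\ve_{xy}\,\ga_y(\al_x)/q_{xy}$. By \eqref{sym}, $\omega_{xx}=1$ and $\omega_{xy}\omega_{yx}=1$. Order $\Omega$ totally. Since the $\al_y$ are independent and $\C^\times$ is divisible, there are homomorphisms $\eta_x\colon\Z^{(\Omega)}\to\C^\times$ with $\eta_x(\al_y)=\omega_{xy}$ for $x<y$ and $\eta_x(\al_y)=1$ otherwise. Then
\[
\eta_x(\al_y)/\eta_y(\al_x)=\omega_{xy}\quad\text{for all }x,y,\qquad \eta_x(\al_x)=1 .
\]
On $V_\nu$ set
\[
E'_x[p]=\eta_x(\nu)E_x[p],\qquad F'_x[p]=\eta_x(\nu)^{-1}\ga_x(\nu)^{-1}F_x[p].
\]
This is an invertible operation on frames. Put $C=\eta_x(\nu-\al_y)\eta_y(\nu)^{-1}\ga_y(\nu)^{-1}$. On $V_\nu$, omitting the arguments,
\[
E'_xF'_y=C\,E_xF_y,\qquad
F'_yE'_x=C\,\frac{\eta_x(\al_y)}{\eta_y(\al_x)\ga_y(\al_x)}\,F_yE_x=C\,\frac{\ve_{xy}}{q_{xy}}\,F_yE_x .
\]
Hence $E'_xF'_y-q_{xy}F'_yE'_x=C\,(E_xF_y-\ve_{xy}F_yE_x)$. For $x=y$ we have $C=\ga_x(\nu)^{-1}$. So \eqref{S2} with $\tau=0$ for $E,F$ is equivalent to \eqref{L} for $E',F'$.

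The operations in Steps 2 and 3 are built from the $\Theta_x$ and the grading, and leave these unchanged. So they respect morphisms, balancedness and highest vectors. This proves Theorem~\ref{loc}.\qed

\section{Proof of Theorem \ref{A}}

Let $(\Omega,d)$ and $(\wt\Omega,\wt d)$ be the quivers attached to $\X_B$ and $\Y_A$. For $x=(l,a)\in\wt\Omega$ put $x^*=(l^*,a)$ and $\bar x=(\min(l,l^*),a)\in\Omega$. Set
\[
\Omega'=\{(l,a)\in\wt\Omega: a-l/2\in\Lambda\},\qquad \Omega''=\wt\Omega\setminus\Omega'.
\]

\begin{lem}\label{cover}
We have $\wt d_{xy}=0$ for $x\in\Omega'$ and $y\in\Omega''$. The map $x\mapsto\bar x$ restricts to isomorphisms of quivers $\Omega'\to\Omega$ and $\Omega''\to\Omega$.
\end{lem}

\begin{proof}
By \eqref{gA}, $\wt d_{(i,a),(j,b)}\ne0$ forces either $i=j$ and $a-b=\pm1$, or $|i-j|=1$ and $a-b=\pm\frac12$. In both cases $a-i/2\equiv b-j/2\pmod\Z$. This proves the first claim.

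Since $l^*-l$ is odd, the involution $x\mapsto x^*$ exchanges $\Omega'$ and $\Omega''$. So both restrictions are bijective. By \eqref{gB} and the symmetry $\wt g_{i^*j^*}=\wt g_{ij}$, we have $d_{\bar x\bar y}=\wt d_{xy}+\wt d_{xy^*}$. If $x$ and $y$ lie in the same part, the last term is zero.
\end{proof}

Fix a sign function on $\Omega$. Copy it to $\Omega'$ and to $\Omega''$, and put $q_{xy}=1$ when $x$ and $y$ lie in different parts. By Lemma~\ref{cover}, this is a sign function on $\wt\Omega$.

Let $V'$ and $V''$ be local modules on $\Omega$. Let the operators labelled by $\Omega'$ act on the first factor of the ordinary tensor product $V'\otimes V''$, and those labelled by $\Omega''$ on the second. This makes $V'\otimes V''$ a local module on $\wt\Omega$, with graded components
\begin{equation}\label{tens}
(V'\otimes V'')_{(\nu',\nu'')}=V'_{\nu'}\otimes V''_{\nu''}.
\end{equation}
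Indeed, for $x$ and $y$ in different parts, (F3) and \eqref{L} say only that the operators commute.

Now let $\la$ be consistent. If some $\psi_i$ is not rational, then both $L_B(\la)$ and $L_A(\la)$ are infinite-dimensional by \eqref{cons} and Lemma~\ref{rat}, and the theorem holds.

Otherwise $V=L_B(\la)$ is rational by Lemma~\ref{rat}. By Theorem~\ref{loc} it is an irreducible local module on $\Omega$. Its highest vector $\xi$ spans $V_\nu$, where $\nu_{i,a}=\ord_a\psi_i$. Consider the local module $V\otimes V$ on $\wt\Omega$.

This module is irreducible. Indeed, every endomorphism of $V$ preserves $V_\nu=\C\xi$ and so is a scalar, and the Jacobson density theorem applies to each factor.

The vector $\xi\otimes\xi$ is a highest vector of degree $(\nu,\nu)$. By the consistency condition \eqref{cons}, this degree takes the value $\ord_a\psi_l$ at every $(l,a)\in\wt\Omega$. So it is balanced, and it corresponds to $(\psi_1,\dots,\psi_{2r})$. The vector $\xi\otimes\xi$ generates $V\otimes V$, and all the operators have balanced degrees. So $V\otimes V$ is balanced.

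By Theorem~\ref{loc} for $\wt\A$, the space $V\otimes V$ is therefore an irreducible highest weight $\wt\A$-module of weight $(\psi_1,\dots,\psi_{2r})$. Hence
\[
L_A(\la)\cong L_B(\la)\otimes L_B(\la),
\]
with generalized eigenspaces given by \eqref{tens}. The folding map sends $(\nu',\nu'')$ to $\nu'+\nu''$. Both identities of Theorem~\ref{A} follow.

Finally, $[\nu]^{-1}\chi(V)$ is a power series in the independent variables $[\al_y]^{-1}$. It has constant term $1$, and finitely many terms in each degree by Lemma~\ref{rat}. Such a series is determined by its square. Explicitly, \eqref{tens} gives $\dim L_B(\la)_{\nu'}=\dim L_A(\la)_{(\nu',\nu)}$.\qed

\section{The case of $\osp_{1|2m}$}\label{sec5}

In this section $n=0$. All $s_i$ equal $1$, so $B$ is positive definite for both algebras. A finite-dimensional $\Y(\osp_{1|2m})$-module has a canonical $\Z_2$-grading, given by the parity of the sum of the coordinates of its $\osp_{1|2m}$-weights. We use this grading to form tensor products. Recall that every finite-dimensional irreducible $\Y$-module is a highest weight module \cite{D,M2}.

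\subsection{The remaining Yangian relations are automatic}

\begin{lem}\label{serre}
For $\Y=\Y(\osp_{1|2m})$ and for $\Y=\Y(\sll_N)$, every finite-dimensional $\A$-module $V$ factors through $\Y$.
\end{lem}

\begin{proof}
Let $\mathcal F^+$ and $\mathcal F^-$ be the free algebras on the coefficients of the $e_i$ and of the $f_i$. Let $J^\pm$ be the kernel of $\mathcal F^\pm\to\Y$. The map $\mathcal F^-\otimes S\otimes\mathcal F^+\to\A$ is onto. By (Y3), its composite with $\A\to\Y$ has kernel
\[
J^-\otimes S\otimes\mathcal F^++\mathcal F^-\otimes S\otimes J^+ .
\]
So it suffices to show that $J^\pm$ act by zero. We treat $J^-$; the argument for $J^+$ is symmetric.

The ideal $J^-$ is graded by multidegree $\be\in\Z_{\ge0}^I$ and is zero in degree $0$. Take $R\in J^-$ of degree $\be\ne0$. Assume inductively that the elements of $J^-$ of smaller total degree act by zero. By \eqref{R1} and \eqref{R2}, the element $[e_i[1],R]\in\A$ is the image of an element of $\mathcal F^-\otimes S$ of smaller degree. It vanishes in $\Y$, so by (Y3) that element lies in $J^-\otimes S$. Hence $R$ supercommutes with every $e_i[1]$ on $V$.

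Fix $i$, and write $e=e_i[1]$, $f=f_i[1]$, $k=k_i[1]$. If $|i|=0$, then $B_{ii}=2$ and $(e,k,f)$ satisfies the relations of $\sll_2$. If $|i|=1$, then $B_{ii}=1$ and $ef+fe=k$. In that case $[e^2,f]=-e$ and $[e^2,f^2]=-k$, so $(e^2,k,-f^2)$ satisfies the relations of $\sll_2$.

Suppose $R|_V\ne0$. In either case $R|_V$ is a highest weight vector of the finite-dimensional $\sll_2$-module $\End V$, of weight $-\sum_jB_{ij}\be_j$. Thus $\sum_jB_{ij}\be_j\le0$ for all $i$. This gives $\sum_{i,j}B_{ij}\be_i\be_j\le0$, contradicting positive definiteness.
\end{proof}

\begin{lem}\label{mult}
For both Yangians, $\chi$ is an injective ring homomorphism on the Grothendieck ring of finite-dimensional modules.
\end{lem}

\begin{proof}
The map $\chi$ is additive. It is injective because distinct irreducible modules have distinct highest terms.

The coproduct is $\Delta T=T^1T^2$, where superscripts indicate the tensor factor. Let $\mathbf H'$ be the diagonal Gauss factor of $\mathbf E^1\mathbf F^2$. Then the diagonal Gauss factor of
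\[
T^1T^2=\mathbf F^1\mathbf H^1(\mathbf E^1\mathbf F^2)\mathbf H^2\mathbf E^2
\]
is $\mathbf H^1\mathbf H'\mathbf H^2$. Grade the algebra generated by the coefficients of $\mathbf E^1$ and $\mathbf F^2$ by the height of the weight of the first tensor factor. This grading is nonnegative. Projection to degree zero is a homomorphism sending $\mathbf E^1\mathbf F^2$ to $\mathbf F^2$, and hence $\mathbf H'$ to $1$.

So $\Delta k_i(u)$ equals $k_i(u)\otimes k_i(u)$ plus terms that strictly raise the weight of the first factor. Such terms do not change the joint eigenvalues or their multiplicities. Therefore $\chi(V\otimes V')=\chi(V)\chi(V')$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemmas~\ref{rat} and \ref{serre} and Theorem~\ref{loc}, the finite-dimensional modules over $\Y(\osp_{1|2m})$ and $\Y(\sll_N)$ are the finite-dimensional balanced local modules on $\Omega$ and $\wt\Omega$, respectively.

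Let $V$ be such a module on $\Omega$. Define $\Phi V$ by transporting the operators to $\Omega'$ and letting those labelled by $\Omega''$ act by zero. This is the construction \eqref{tens} with a trivial second factor, so $\Phi V$ is a local module on $\wt\Omega$.

We check that $\Phi V$ is balanced. By \eqref{drin}, each degree of $V$ is the highest degree of a composition factor $L(P)$ minus a sum of $\al_y$'s. By Lemma~\ref{cover}, each $\al_y$ is transported to some $\wt\al_{y'}$, which is balanced. Since $\Lambda+1=\Lambda$, the highest degree of $L(P)$ is transported to the tuple $(Q_l(u+1)/Q_l(u))_l$, where $Q$ is the lift of $P$. This is balanced too.

Thus $\Phi$ is an exact, fully faithful functor to $\Y(\sll_N)$-modules, and $V$ and $\Phi V$ have the same submodules. It follows that $\Phi L(P)=\wt L(Q)$, that $\Phi$ takes values in $\mathcal C_\Lambda$, and that $\chi(V)=\pi\chi(\Phi V)$.

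Conversely, let $W\in\mathcal C_\Lambda$. Its composition factors have the form $\Phi L(P)$, so all degrees of $W$ are supported on $\Omega'$. For $x\in\Omega''$, the degree $\wt\al_x$ is nonzero and supported on $\Omega''$. Hence $E_x=F_x=0$. Then \eqref{L} shows that $H_x(t)$ has no polar part. Since $\nu_x=0$, this forces $H_x(t)=1$, and so $\Theta_x=0$. Therefore $W$ comes from a unique local module on $\Omega'\cong\Omega$. That module is balanced, because its degrees are the foldings of balanced degrees. So $\Phi$ is an isomorphism onto $\mathcal C_\Lambda$.

If the zeros and poles of $Q_l(u+1)/Q_l(u)$ lie in $\Lambda+l/2$, then so do the roots of $Q_l$. Hence $\mathcal C_\Lambda$ consists exactly of the finite-dimensional modules whose degrees are supported on $\Omega'$. By Lemma~\ref{mult} it is closed under tensor products. Given $V$ and $V'$, write $\Phi V\otimes\Phi V'=\Phi V''$. Then
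\[
\chi(V'')=\pi\chi(\Phi V)\,\pi\chi(\Phi V')=\chi(V\otimes V').
\]
So $[V'']=[V\otimes V']$, and $\Phi$ induces a ring isomorphism.\qed

\subsection{Proof of Theorem \ref{C}}

For $l=b-a\in\{1,\dots,N-1\}$, let $V(a,b)$ be the fundamental $\Y(\sll_N)$-module with $Q_l=u-(a+b)/2$ and all other $Q_j=1$. It is an evaluation module on the $l$-th exterior power of $\C^N$. Let $V(a,b)$ be trivial for $l\in\{0,N\}$ and zero for all other integers $l$. The standard column tableau formula for its $q$-character (see \cite[\S8.5]{M8}) gives $\pi\chi(V(a,b))=Z(a,b)$.

The segments of $P$ are the pairs $(c-l/2,c+l/2)$ with $c$ a root of $Q_l$, where $Q$ is the lift of $P$. Arakawa's character formula \cite{Ar} states that in the Grothendieck ring of $\Y(\sll_N)$
\begin{equation}\label{ara}
[\wt L(Q)]=\prod_{\rm classes}\ \sum_{v\le w}\sgn(vw)\,\mathsf P_{v,w}(1)\prod_{j=1}^k[V(a_j,b_{v(j)})].
\end{equation}

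We comment on conventions. Formula \eqref{ara} is the image of the Kazhdan--Lusztig formula for category $\mathcal O$ of a general linear Lie algebra under the exact functor that \cite{Ar} attaches to the dominant weight $b=(b_j)$. That paper uses a dominant second weight and longest double coset representatives. Multiplying by the longest permutation gives our antidominant weight $a=(a_j)$ and shortest representative $w$. Its spectral parameter is the negative of ours, up to a common shift. This does not affect \eqref{ara}, because negation replaces $(a,b,w)$ by $(-b,-a,w^{-1})$, and $\mathsf P_{v,w}=\mathsf P_{v^{-1},w^{-1}}$.

Apply $\pi\chi$ to \eqref{ara}. By Theorem~\ref{B} the left side becomes $\chi(L(P))$, which proves the first formula. Setting all $y_{i,c}=1$ gives the second.\qed

\subsection{Proof of Corollary \ref{Dc}}

By Lemma~\ref{mult}, irreducibility does not depend on the order of the factors. If we order them so that $n_1\le\dots\le n_k$, the stated condition is exactly the hypothesis of the irreducibility theorem in \cite[\S4.4]{M1}. So it is sufficient.

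Suppose it fails for a pair $(i,j)$. By Theorem~\ref{B}, it is enough to show that $\Phi L(\al_i,\be_i)\otimes\Phi L(\al_j,\be_j)$ is reducible. The evaluation module with $\la_l(u)=1-\mu_lu^{-1}$ has
\[
\psi_1=\frac{u-\mu_2}{u-\mu_1},\qquad \psi_2=\frac{u+1/2-\mu_3}{u+1/2-\mu_2}.
\]
Attach to it the set $\{-\mu_1,\,1-\mu_2,\,2-\mu_3\}$. Take two finite-dimensional evaluation modules whose sets $A,A'$ lie in one coset of $\Z$. By \cite[Theorem 1.1]{M7}, their tensor product is reducible if there are $x_1<x_2<x_3<x_4$ with $x_1,x_3\in A\setminus A'$ and $x_2,x_4\in A'\setminus A$.

Choose $\Lambda$ containing $-\al_i-\frac12$. Then $\Phi L(\al_i,\be_i)$ is the evaluation module with $A=\{\al_i,\be_i+1,\be_i+2\}$. There are two cases.
\begin{itemize}
\item If $\be_i-\al_j\in\Z$, then $A'=\{\al_j,\be_j+1,\be_j+2\}$. Failure of the condition means $\al_i<\al_j\le\be_i<\be_j$. Use the chain $\al_i<\al_j<\be_i+1<\be_j+2$.
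\item If $\be_i-\al_j\in\frac12+\Z$, then $A'=\{\al_j-\frac12,\al_j+\frac12,\be_j+\frac32\}$. Failure of the condition means $\al_i<\al_j-\frac12\le\be_i<\be_j-\frac12$. Use the chain $\al_i<\al_j-\frac12<\be_i+2<\be_j+\frac32$.
\end{itemize}
In both cases the tensor product is reducible.\qed

\end{document}
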